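\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cfg}{{\mathfrak g}_{\mathbb C}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
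\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Representations of finite non-Hermitian rank]{The Structure of Lie Group Representations of Finite non-Hermitian Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the strongly continuous Hilbert space representations of a connected Lie group whose generators, bounded or not, have real parts of finite rank. Up to finite dimensional pieces, every such representation is the direct sum of a unitary representation in a Pontryagin space and a representation by ordinary differential operators in one variable. For the second summand we prove a non-commutative Cayley--Hamilton theorem, in which three types of ideals take the place of the discriminant curve. No non-degeneracy assumption is made. Finally, we show that a simply connected group has a representation for which the second summand is needed if and only if it acts transitively on the line.
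\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Motivation}

A bounded operator whose imaginary part has finite rank $r$ is the orthogonal sum of a selfadjoint operator and an operator that can be modelled on $\CC^r$-valued functions of one variable. This is the starting point of the spectral theory of Liv\v{s}ic and his school \cite{BrLiv}.

One might expect two commuting operators with finite rank imaginary parts to require functions of two variables. Liv\v{s}ic discovered that they do not. He embedded such a pair in an operator vessel and attached to the vessel a discriminant polynomial of the form
\[
\det(\lambda_1\sigma_2-\lambda_2\sigma_1+\gamma).
\]
His generalized Cayley--Hamilton theorem says that this polynomial annihilates the non-selfadjoint part of the pair. Spectral analysis then becomes function theory on an algebraic curve, see \cite{LKMV,V}. One has to assume here that the discriminant does not vanish identically (see for example \cite{APV}), and the assumption can fail. Indeed, conjugate a commuting selfadjoint pair whose joint spectrum is a disc by a rank one perturbation of the identity. The new pair has finite rank imaginary parts and satisfies no polynomial equation.

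Shamovich and Vinnikov \cite{SV} extended vessels to bounded representations $\rho$ of a finite dimensional real Lie algebra $\fg$. The real parts of the operators are now written as
\begin{equation}\label{eq:coll}
\rho(X)+\rho(X)^*=\Phi^*\sigma(X)\Phi,\qquad X\in\fg,
\end{equation}
where $\Phi$ maps the state space to an auxiliary space $\cE$. When some $\sigma(X)$ is invertible, they showed that a minimal vessel with given external data is determined by the characteristic function of the single operator $\rho(X)$. For the $ax+b$ algebra, with $\dim\cE<\infty$, they found ordinary differential equations in place of the curve. They also found that the state space is finite dimensional if the vessel is minimal and $\sigma$ is invertible on the derived algebra. This leaves basic questions about the scope of the theory. Does finite rank always force a one-dimensional picture? What is the discriminant for a general Lie algebra? Which groups have infinite dimensional examples that are far from unitary?

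In this paper we answer these questions for all Lie groups, with no assumption on $\sigma$. We work with strongly continuous representations of the group. Thus the generators may be unbounded, as they usually are in non-commutative harmonic analysis, and bounded vessels with $\dim\cE<\infty$ are a special case.

Unbounded dissipative solutions of the Weyl and affine commutation relations were studied by Makarov and Tsekanovskii \cite{MT1,MT2}. Unitary representations in Pontryagin spaces, which form the other half of our decomposition, have a theory of their own, surveyed in \cite{KS}. Lie algebra cohomology was applied to vessels in \cite{SV}. Our study of annihilators follows the classical method of reduction along abelian ideals, as presented in \cite{Dix}.

\subsection*{Structure of the Paper}

In Section \ref{sec:rank} we view the real parts as a cocycle of $\fg$. Theorem \ref{thm:module} shows that this cocycle is carried by a canonical module, the discriminant module, which is free of finite rank over the polynomials in one generic element of $\fg$. From it we derive our main result, Theorem \ref{thm:structure} together with Corollary \ref{cor:model}.
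{\em Let $\pi$ be a strongly continuous representation of a connected Lie group whose generators have real parts of rank at most $r$. Pass to a suitable invariant subspace of finite codimension and divide by a finite dimensional one. Then $\pi$ becomes similar to the direct sum of a unitary representation in a Pontryagin space and a representation whose generators act, on a dense space of analytic vectors, as ordinary differential operators of size at most $r\times r$.}

Section \ref{sec:CH} is devoted to the equations satisfied by the second summand. By Theorem \ref{thm:CH} it is annihilated by a product of ideals, at most $r$ of which have infinite codimension. Each of these comes from an algebraic curve of finite dimensional representations, from a subalgebra of codimension one, or from the oscillator representation. For any number of commuting bounded operators this gives a Cayley--Hamilton theorem that is valid for degenerate vessels too (Corollary \ref{cor:commuting}).

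In Section \ref{sec:examples} we construct infinite dimensional examples for the $ax+b$ group, the Heisenberg group and $PSL_2(\RR)$. The first of them shows that the finite dimensionality theorem of \cite{SV} fails for unbounded generators. We then prove in Theorem \ref{thm:line} that {\em a simply connected Lie group has a representation of finite non-Hermitian rank with an essential second summand if and only if it acts transitively on the line.} We do not classify the second summand up to unitary equivalence.

\section{Representations of Finite non-Hermitian Rank}\label{sec:rank}

\subsection{Definitions and Basic Results}

Let $\fG$ be a connected Lie group with Lie algebra $\fg\neq0$. We write $U$ for the enveloping algebra of $\cfg$ and $U_k$ for its standard filtration. The anti-automorphism of $U$ that sends $X\in\fg$ to $-X$ is denoted by $u\mapsto u^\top$. Modules are complex. Tensor products are algebraic and carry the diagonal action.

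If a module $M$ is generated by a finite dimensional subspace $M_0$, then $M_k=U_kM_0$ is a good filtration. This means that $\gr M$ is finitely generated over the symmetric algebra $S(\cfg)$. For large $k$ the dimension of $M_k$ is a polynomial in $k$. We say that $M$ has {\em linear growth} if this polynomial has degree at most one, and we then put $e(M)=\lim \dim M_k/k$. This integer is additive in exact sequences and vanishes exactly when $\dim M<\infty$. The growth, the number $e(M)$ and the support of $\gr M$ do not depend on the good filtration, and good filtrations induce good filtrations on submodules; see \cite[Ch.\ 7]{KL} and \cite[App.\ D]{HTT}. If $N\subset M$ is a finitely generated module over a subalgebra, then $N$ has linear growth whenever $M$ does, and $e(N)\le e(M)$.

Let $\pi$ be a strongly continuous representation of $\fG$ on a Hilbert space $\cH$. We denote by $\cH^\infty$ the Fr\'echet space of smooth vectors and by $\rho$ the action of $U$ on it. Recall that $\cH^\infty$ is dense, and that $\pi(f)$ maps $\cH$ continuously into $\cH^\infty$ for $f\in C_c^\infty(\fG)$ \cite[Sec.\ 4.4]{War}. A functional or a form on $\cH^\infty$ is called {\em bounded} if it is continuous in the norm of $\cH$.

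\begin{dfn}
The real part of $\rho(X)$, $X\in\fg$, is the Hermitian form
\[
\beta_X(v,w)=\langle\rho(X)v,w\rangle+\langle v,\rho(X)w\rangle,\qquad v,w\in\cH^\infty .
\]
The {\em non-Hermitian rank} of $\pi$ is $r=\sup_X\operatorname{rank}\beta_X$. It is finite as soon as every $\beta_X$ has finite rank.
\end{dfn}

\begin{ex}
A bounded representation of $\fg$ integrates to the simply connected group, and $\cH^\infty=\cH$. If it satisfies \eqref{eq:coll}, then $r\le\dim\cE$.
\end{ex}

\begin{dfn}
We call $\pi$ {\em almost unitary} if, on some closed invariant subspace of finite codimension, it preserves a form $\langle(I+F)v,w\rangle$ with $F$ selfadjoint of finite rank.
\end{dfn}

In this case the quotient of the subspace by $\ker(I+F)$ is a Pontryagin space on which $\fG$ acts unitarily. Differentiating the invariance of the form, we see that an almost unitary representation has finite non-Hermitian rank.

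Let $W$ be the space of continuous linear functionals on $\cH^\infty$, with the contragredient actions of $\fG$ and $\fg$, and let $\overline W$ be the conjugate space. We identify $\xi\otimes\bar\eta\in W\otimes\overline W$ with the form $\xi(v)\overline{\eta(w)}$. In this way $W\otimes\overline W$ is the space of continuous sesquilinear forms of finite rank. The algebra $\fg$ acts on all forms by
\[
(X\theta)(v,w)=-\theta(\rho(X)v,w)-\theta(v,\rho(X)w).
\]
Since $\beta_X=-Xh$, where $h$ is the inner product, $\beta$ is a cocycle:
\begin{equation}\label{eq:cocycle}
X\beta_Y-Y\beta_X=\beta_{[X,Y]}.
\end{equation}
Replacing $h$ by $h+F$ replaces $\beta_X$ by the cohomologous cocycle $\beta_X-XF$.

If $r<\infty$, the functionals $\beta_X(\cdot,w)$ span a finite dimensional subspace of $W$. The submodule $P$ that they generate will be called the {\em principal module}. The cocycle $\beta$ takes values in $P\otimes\overline P$.

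\begin{rem}\label{rem:support}
Write a tensor as $\sum\xi_i\otimes\eta_i$, with the $\xi_i$ linearly independent and the $\eta_i$ linearly independent. If the tensor is invariant under $\fg$ or under $\fG$, then so are the span of the $\xi_i$ and the span of the $\eta_i$.
\end{rem}

\begin{lem}\label{lem:finite}
Let $L\subset W$ be a finite dimensional subspace that is invariant under $\fg$ or under $\fG$. Then $L$ consists of bounded functionals, and their common kernel in $\cH$ is a closed invariant subspace.
\end{lem}
\begin{proof}
Let $\ell\colon\cH^\infty\to\CC^k$ be given by a basis of $L$. If $\ell\rho(X)=\mu(X)\ell$ for a matrix $\mu(X)$, then solving a linear differential equation gives $\ell\pi(\exp tX)=e^{t\mu(X)}\ell$. So in both cases $\ell\pi(g)=\mu(g)\ell$ for a continuous matrix representation $\mu$ of $\fG$. Choose $f\in C_c^\infty(\fG)$ with $\mu(f)$ invertible. Then $\ell=\mu(f)^{-1}\ell\pi(f)$ is bounded, and its kernel is invariant.
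\end{proof}

\subsection{Discriminant Module}

This subsection is purely algebraic. Let $P$ be a finitely generated module with a good filtration. We call $X\in\fg$ {\em generic} if multiplication by $X$ is injective on $\gr P$ in all large degrees.

\begin{lem}\label{lem:free}
Every $X$ outside a finite union of proper subspaces of $\fg$ is generic. If $X$ is generic and $P$ has no non-zero finite dimensional submodule, then $P$ is a free $\CC[X]$-module.
\end{lem}
\begin{proof}
Every associated prime of $\gr P$, other than the ideal of the origin, meets $\fg$ in a proper subspace. If $X$ avoids these subspaces, the kernel of $X$ on $\gr P$ is supported at the origin and hence is finite dimensional.

Let $X$ be injective in degrees $k\ge k_0$. Then $\bigoplus_{k\ge k_0}\gr_kP$ is a torsion free graded $\CC[X]$-module bounded from below, so it has a homogeneous basis. Lifts of this basis freely generate a $\CC[X]$-submodule $P^0\subset P$ which is a vector space complement to $P_{k_0-1}$. Thus $P^0$ has finite codimension, and so the $\CC[X]$-torsion submodule $T$ of $P$ is finite dimensional. The map $\fg\otimes T\to P$ commutes with $X$, hence $\fg T\subset T$ and $T=0$. Finally, $p(X)P\subset P^0$ for some non-zero polynomial $p$. Therefore $P$ embeds in a free module over a principal ideal domain, and it is free.
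\end{proof}

When $\sigma(X)$ is invertible, the principal subspace of a vessel is generated by $\rho(X)$ alone \cite[Sec.\ 1.4]{SV}. The next lemma is our substitute for this fact.

\begin{lem}\label{lem:key}
Let $Q$ and $N$ be modules, with $N$ free over $\CC[X]$. Let $c\colon\fg\to Q\otimes N$ be a cocycle such that the tensor $c_X$ has rank at most $r$. Then there is a $\fg$-submodule $Q'\subset Q$, generated over $\CC[X]$ by $r$ elements, such that $c$ is cohomologous to a cocycle with values in $Q'\otimes N$. Moreover, $Q'$ is the smallest submodule with the latter property.
\end{lem}
\begin{proof}
Let $(e_j)$ be a basis of $N$ over $\CC[X]$ and let $E$ be its linear span. For any $\CC[X]$-module $R$ we have $R\otimes N=\bigoplus_{k\geq0} R\otimes X^kE$. The degree of a non-zero tensor is the largest $k$ that occurs in it. The diagonal action of $X$ raises the degree by exactly one, and
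\begin{equation}\label{eq:split}
R\otimes N=(R\otimes E)\oplus X(R\otimes N).
\end{equation}

Write $c_X=\sum_{i=1}^r q_i\otimes n_i$. Modulo $X(Q\otimes N)$ we have $q\otimes Xn\equiv-Xq\otimes n$. Hence, after subtracting a coboundary from $c$, we may assume that
\[
c_X=\sum_j m_j\otimes e_j,\qquad m_j\in\sum_{i=1}^r\CC[X]q_i .
\]
Put $Q'=\sum_j\CC[X]m_j$. Since $\CC[X]$ is a principal ideal domain, $Q'$ is generated by $r$ elements.

Denote by a tilde the images in the $\CC[X]$-modules $Q/Q'$ and $(Q/Q')\otimes N$. The cocycle identity $Xc_Y-c_{[X,Y]}=Yc_X$ gives
\[
X\tilde c_Y-\tilde c_{[X,Y]}=\sum_j\widetilde{Ym_j}\otimes e_j,\qquad Y\in\fg.
\]
Suppose that $\tilde c\ne0$, and choose $Y$ for which $\tilde c_Y$ has the largest degree $k$. Then the left hand side has degree $k+1\geq1$, while the right hand side lies in $(Q/Q')\otimes E$. This is impossible, so $\tilde c=0$. It follows that $c$ takes values in $Q'\otimes N$ and that $Ym_j\in Q'$ for all $Y$ and $j$. Since $YX^k\in\CC[X]\fg$, the space $Q'$ is a $\fg$-submodule.

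By \eqref{eq:split} the vectors $m_j$ depend only on the cohomology class of $c$. They lie in every submodule $Q''$ such that the class has a representative with values in $Q''\otimes N$. This proves the last assertion.
\end{proof}

\begin{thm}\label{thm:module}
Let $P$ be a finitely generated module with no non-zero finite dimensional submodule, and let $X$ be generic. Let $\beta$ be a cocycle whose values are Hermitian elements of $P\otimes\overline P$, with $\operatorname{rank}\beta_X\le r$. Then there are a submodule $M\subset P$ and a Hermitian $F\in P\otimes\overline P$ such that
\[
\beta_Y-YF\in M\otimes\overline M,\qquad Y\in\fg,
\]
and $M$ is free of rank $s\le r$ over $\CC[X]$. The module $M$ has linear growth and $e(M)=s$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:free} both $P$ and $\overline P$ are free over $\CC[X]$. Lemma \ref{lem:key} gives a submodule $Q'\subset P$ and a tensor $F_1$ with $\beta_Y-YF_1\in Q'\otimes\overline P$. Let $M/Q'$ be the largest finite dimensional submodule of $P/Q'$; it exists because $U$ is Noetherian. Then $M$ is free over $\CC[X]$ of the same rank $s\leq r$ as $Q'$, and $P/M$ has no non-zero finite dimensional submodule.

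The involution $(\xi\otimes\bar\eta)^*=\eta\otimes\bar\xi$ commutes with $\fg$ and fixes $\beta$. Hence $\beta_Y-YF_1^*\in P\otimes\overline M$. It follows that the image of $F_1-F_1^*$ in $(P/M)\otimes\overline{(P/M)}$ is invariant, and so it is zero by Remark \ref{rem:support}. Write $F_1-F_1^*=F'+F''$ with $F'\in M\otimes\overline P$ and $F''\in P\otimes\overline M$. For $F=F_1-F'=F_1^*+F''$ we get
\[
\beta_Y-YF\in(M\otimes\overline P)\cap(P\otimes\overline M)=M\otimes\overline M.
\]
The same then holds with $(F+F^*)/2$ in place of $F$.

Give $M$ the filtration induced from $P$, so that $X$ is generic for $M$. As in Lemma \ref{lem:free}, a homogeneous $\CC[X]$-basis of $\bigoplus_{k\geq k_0}\gr_kM$ lifts to a basis of a free submodule of finite codimension in $M$. This basis therefore has $s$ elements, and $\dim\gr_kM=s$ for large $k$.
\end{proof}

By the last assertion of Lemma \ref{lem:key}, the module $M$ does not depend on $X$.

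\begin{dfn}
Let $\pi$ have finite non-Hermitian rank, let $P$ be its principal module, and let $L$ be the largest finite dimensional submodule of $P$. The {\em discriminant module} of $\pi$ is the module $M\subset P/L$ obtained by applying Theorem \ref{thm:module} to the image of $\beta$ in $(P/L)\otimes\overline{(P/L)}$.
\end{dfn}

\subsection{Decomposition and Functional Model}

We can now prove the main theorem.

\begin{thm}\label{thm:structure}
Let $\pi$ be a strongly continuous representation of $\fG$ on $\cH$ of non-Hermitian rank $r<\infty$. There are closed invariant subspaces $\cH_0$ and $\cH_1$ with the following properties.
\begin{enumerate}
\item The sum $\cH_0+\cH_1$ is closed and has finite codimension. The orthogonal projection onto $\cH_0$ has finite rank on $\cH_1$.
\item On $\cH_0$ the group preserves a form $\langle(I+F_0)v,w\rangle$, where $F_0$ is selfadjoint of finite rank, and $\cH_0\cap\cH_1=\ker(I+F_0)$.
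\item There are $X\in\fg$, an integer $s\le r$, a continuous linear map $\Phi\colon\cH_1^\infty\to\CC^s$, and finitely many $s\times s$ matrices $C_k(Y)$, linear in $Y$, such that
\begin{equation}\label{eq:regular}
\Phi\rho(Y)=\sum_kC_k(Y)\,\Phi\rho(X)^k,\qquad Y\in\fg .
\end{equation}
The invariant subspace $\cD=\{v\in\cH_1^\infty\colon \Phi\pi(g)v=0\text{ for all }g\in\fG\}$ is finite dimensional and contains $\cH_0\cap\cH_1$.
\item There are a Hermitian form $[\cdot,\cdot]$ on $\cH_1^\infty$, differing from the inner product by a continuous form of finite rank, and finitely many matrices $\sigma_{jk}(Y)$ such that
\begin{equation}\label{eq:newcoll}
[\rho(Y)v,w]+[v,\rho(Y)w]=\sum_{j,k}\langle\sigma_{jk}(Y)\Phi\rho(X)^jv,\Phi\rho(X)^kw\rangle .
\end{equation}
\end{enumerate}
In particular, we have an isomorphism of representations
\begin{equation}\label{eq:sum}
(\cH_0+\cH_1)/\cD\;\cong\;\cH_0/\ker(I+F_0)\;\oplus\;\cH_1/\cD ,
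\end{equation}
and the first summand is a unitary representation in a Pontryagin space. If the discriminant module is zero, then $\pi$ is almost unitary.
\end{thm}
\begin{proof}
Let $P$ and $L$ be as in the last definition and let $\cV\subset\cH$ be the common kernel of $L$. By Lemma \ref{lem:finite} it is a closed invariant subspace of finite codimension. Restriction identifies $P/L$ with a module of continuous functionals on $\cV^\infty$. Take $X$, $M$ and $F$ from Theorem \ref{thm:module}, and let $\Phi\colon\cV^\infty\to\CC^s$ be given by a basis of $M$ over $\CC[X]$. Put $[v,w]=\langle v,w\rangle+F(v,w)$. Then \eqref{eq:regular} and \eqref{eq:newcoll} hold on $\cV^\infty$.

Consider the closed invariant subspace
\[
\cK=\{v\in\cV\colon\Phi\pi(f)v=0\text{ for all }f\in C_c^\infty(\fG)\}.
\]
Its smooth vectors are the $v\in\cV^\infty$ such that $\Phi\pi(g)v=0$ for all $g$. The right hand side of \eqref{eq:newcoll} vanishes for $v\in\cK^\infty$. Integrating along one-parameter subgroups, we get
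\begin{equation}\label{eq:invariant}
[\pi(g)v,\pi(g)w]=[v,w],\qquad v\in\cK^\infty,\ w\in\cV^\infty,\ g\in\fG .
\end{equation}

The form $F$ need not be bounded, and we deal with this next. Let $A$ and $B$ be the spaces of continuous functionals on $\cK^\infty$ and $\cV^\infty$, and let $A_b$ and $B_b$ be the subspaces of bounded ones. Regard $F$ as an element of $A\otimes\overline B$. By \eqref{eq:invariant} the finite rank form $gF-F=h-gh$ is bounded, so it lies in $A_b\otimes\overline{B_b}$. Hence the images of $F$ in $(A/A_b)\otimes\overline B$ and in $A\otimes\overline{(B/B_b)}$ are $\fG$-invariant. By Remark \ref{rem:support} there are finite dimensional $\fG$-invariant subspaces $A_0\subset A$ and $B_0\subset B$ with
\[
F\in A_b\otimes\overline B+A\otimes\overline{B_0},\qquad F\in A\otimes\overline{B_b}+A_0\otimes\overline B .
\]
By Lemma \ref{lem:finite} they consist of bounded functionals. Let $\cV_0\subset\cV$ be the common kernel of $B_0$, and let $\cH_0$ be the common kernel of $A_0$ in $\cK\cap\cV_0$. These are closed invariant subspaces of finite codimension in $\cV$ and $\cK$ respectively. On $\cH_0^\infty\times\cV_0^\infty$ the form $F$ is bounded in each variable separately. As it has finite rank, it is bounded.

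Thus $[\cdot,\cdot]$ extends to a bounded invariant form on $\cH_0\times\cV_0$. We write it as $[v,w]=\langle v,Tw\rangle$, where $T\colon\cV_0\to\cH_0$ differs from the orthogonal projection by an operator of finite rank. Put
\[
\cH_1=\ker T,\qquad I+F_0=T|_{\cH_0}.
\]
The subspace $\cH_1$ is invariant because the form is, and (2) is clear. Since $I+F_0$ is Fredholm, $\cH_0+\cH_1=T^{-1}(T\cH_0)$ is closed and has finite codimension. This gives (1).

Now $\cH_0$ has finite codimension in $\cK$ and $\cH_0\cap\cH_1$ is finite dimensional. Hence $\cK\cap\cH_1$ is a finite dimensional invariant subspace. It therefore consists of smooth vectors and equals $\cD$. Restricting $\Phi$ and $[\cdot,\cdot]$ to $\cH_1^\infty$ we obtain (3) and (4). The isomorphism \eqref{eq:sum} follows from $\cH_0\cap\cD=\cH_0\cap\cH_1$. If $M=0$, then $\cK=\cV$ and $\cH_0$ has finite codimension in $\cH$.
\end{proof}

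\begin{rem}
For a vessel with $\sigma(X)$ invertible, the output vessel condition of \cite{SV} reads
\[
\Phi\rho(Y)=\sigma(X)^{-1}\sigma(Y)\Phi\rho(X)+\sigma(X)^{-1}\gamma_*(X\wedge Y)\Phi .
\]
So \eqref{eq:regular} and \eqref{eq:newcoll} are higher order forms of the conditions satisfied by a non-degenerate vessel. The theorem says that they can always be arranged, once a Pontryagin space summand is split off.
\end{rem}

The analytic vectors of $\cH_1$ form a dense subspace invariant under $\fG$ and $\fg$ \cite{Nel}. For such a vector $v$ define the $\CC^s$-valued function
\[
f_v(t)=\Phi\pi(\exp tX)v,\qquad t\in\RR.
\]

\begin{cor}\label{cor:model}
The functions $f_v$ are real analytic, and the map $v\mapsto f_v$ has kernel $\cD$. It takes $\rho(X)$ to $d/dt$, and it takes $\rho(Y)$ to the ordinary differential operator
\[
\sum_kC_k\bigl(e^{t\ad X}Y\bigr)\frac{d^k}{dt^k}.
\]
\end{cor}
\begin{proof}
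The formula follows from \eqref{eq:regular} and the identity $\pi(\exp tX)\rho(Y)=\rho(e^{t\ad X}Y)\pi(\exp tX)$. By the Hahn--Banach theorem, a continuous functional on $\cH_1^\infty$ is a finite sum of functionals $\langle\rho(u)\,\cdot\,,w\rangle$ with $u\in U$. So the entries of $y(g)=\Phi\pi(g)v$ are obtained by applying right invariant differential operators to analytic matrix coefficients, and $y$ is analytic. If $f_v=0$, then $\Phi\rho(X)^kv=0$ for all $k$. Since $M$ is a $\fg$-module generated over $\CC[X]$ by the entries of $\Phi$, we get $\Phi\rho(u)v=0$ for all $u\in U$. Thus all derivatives of $y$ vanish at the identity, so $y=0$ and $v\in\cD$. The converse is clear.
\end{proof}

\section{The Cayley--Hamilton Theorem}\label{sec:CH}

\subsection{Modules of Linear Growth}

In this section $\fl$ is a finite dimensional complex Lie algebra. We need two classical results.

The first is Gabber's theorem: if $M$ is a finitely generated $\fl$-module, then every minimal prime of $\gr M$ in $S(\fl)$ is closed under the Poisson bracket (\cite{Gab}, \cite[App.\ D]{HTT}).

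The second goes back to Lie; see \cite{Hof}. Let $\fh$ be a subalgebra of codimension one in a real or complex Lie algebra. Then the quotient of the algebra by the largest ideal contained in $\fh$ is one-dimensional, or the $ax+b$ algebra, or $\fsl_2$ over the ground field.

\begin{lem}\label{lem:infinity}
Let $M$ be an infinite dimensional $\fl$-module of linear growth. Then the support of $\gr M$ is a non-empty finite union of lines $\CC\xi\subset\fl^*$, and for each of them $\ker\xi$ is a subalgebra.
\end{lem}
\begin{proof}
The support is an algebraic cone of dimension one. The ideal of $\CC\xi$ is generated by $\ker\xi$, and by Gabber's theorem it contains $[\ker\xi,\ker\xi]$.
\end{proof}

These lines play the role of the points at infinity of the discriminant curve.

\begin{lem}\label{lem:growth}
Let $M$ be an $\fl$-module of linear growth, annihilated by an ideal $J$. Let $A\neq\CC$ be a commutative subalgebra of $U(\fl)/J$ without zero divisors, such that $[\fl,A]\subset A$. If $K$ is the field of fractions of $A$, then $M_K=K\otimes_AM$ is finite dimensional over $K$. In particular, if $\fl=\fsl_2(\CC)$, then a non-zero polynomial in the Casimir element $\Omega$ annihilates $M$.
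\end{lem}
\begin{proof}
The algebra $\fl$ acts on $K$ by derivations and on $M_K$ by the Leibniz rule. Let $E_k$ be the $K$-span of the image of $M_k$. If $E_k=E_{k+1}$, then $E_k$ is $\fl$-stable and equals $M_K$. If this never happens, choose $v_j\in M_j$ with image outside $E_{j-1}$, and choose $z\in A$ transcendental over $\CC$. The vectors $z^iv_j$, $1\le i,j\le k$, are linearly independent and lie in $M_{ck}$ for a constant $c$. This contradicts linear growth.

For the last assertion take $J=0$ and $A=\CC[\Omega]$. The Casimir element has only complex eigenvalues on finite dimensional $\fsl_2(K)$-modules, but on $M_K$ it acts as a transcendental scalar. Hence $M_K=0$.
\end{proof}

\subsection{Elementary Ideals}

\begin{dfn}\label{dfn:elementary}
An ideal of $U(\fl)$ is {\em elementary} if it is the annihilator of one of the following modules. In (a) and (c), $\tau$ is a finite dimensional irreducible $\fl$-module.
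\begin{enumerate}
\item[(a)] $\tau\otimes\CC[C]$, where $C$ is a point or an irreducible algebraic curve in the space of characters $(\fl/[\fl,\fl])^*$.
\item[(b)] A module induced or coinduced from a finite dimensional irreducible module of a subalgebra of codimension one.
\item[(c)] $\tau\otimes\CC[x]$, where $\fl$ acts on $\CC[x]$ through a homomorphism $\theta$ into the span of $1,x,\partial,x^2,x\partial,\partial^2$, and the image of $\theta$ contains $x$ and $\partial=d/dx$.
\end{enumerate}
\end{dfn}

Each type is preserved by pullback along a surjection of Lie algebras. Each type is also preserved by $I\mapsto I^\top$. Indeed, in (a) we pass to $\tau^*$ and $-C$. In (b) we use the fact that the dual of an induced module is coinduced from the dual. In (c) we pass to $\tau^*$ and to minus the formal transpose of $\theta$.

A non-zero module is called {\em prime} if all its non-zero submodules have the same annihilator. This annihilator is then a prime ideal.

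\begin{prop}\label{prop:prime}
The annihilator $I$ of a prime $\fl$-module $M$ of linear growth contains an elementary ideal. If $\dim M<\infty$, then $I$ is itself elementary.
\end{prop}
\begin{proof}
If $M$ has a non-zero finite dimensional submodule, then $I$ is the annihilator of an irreducible one, which is of type (a). So assume that it has none. We may also assume that $\fl$ acts faithfully.

\smallskip
{\em Case 1: some abelian ideal $\fa$ does not act by scalars.}
Let $\fp\subset S(\fa)$ be maximal among the annihilators of non-zero vectors of $M$. Then $\fp$ is prime, and $N=\{v\in M\colon\fp v=0\}$ is a non-zero torsion free module over $A=S(\fa)/\fp$. It is stable under the subalgebra $\fh=\{Y\in\fl\colon[Y,\fp]\subset\fp\}$, which contains $\fa$. For $v\in N$, $p_i\in\fp$ and $Y_i\in\fl$, commuting the $p_i$ to the right gives
\begin{equation}\label{eq:permanent}
p_1\cdots p_kY_1\cdots Y_jv=
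\begin{cases}
0,& j<k,\\
\sum_{\nu\in S_k}\prod_i[p_i,Y_{\nu(i)}]\,v,& j=k.
\end{cases}
\end{equation}
Here all the commutators $[p_i,Y_l]$ belong to $S(\fa)$.

Suppose first that $\fh\ne\fl$. Choose $Y\notin\fh$ and $p\in\fp$ with $[p,Y]\notin\fp$. By \eqref{eq:permanent} the map $\CC[Y]\otimes N\to M$ is injective. If $U(\fh)v$ were infinite dimensional for some $v\in N$, we would get $\dim U_{2k}(\fl)v\ge k^2$. Hence $N$ is a union of finite dimensional $\fh$-modules. In particular $\fp$ is the ideal of a point $\lambda\in\fa^*$, and $\fh=\{Y\colon\lambda([\fa,Y])=0\}$.

If $\fh$ had codimension at least two, there would be $Y_1,Y_2\in\fl$ and $a_1,a_2\in\fa$ with $\lambda([a_i,Y_j])=\delta_{ij}$. Applying \eqref{eq:permanent} to monomials in the $a_i-\lambda(a_i)$, we would find that the vectors $Y_1^iY_2^jv$ are linearly independent for $0\ne v\in N$. This is again impossible. So $\fh$ has codimension one. For an irreducible $\fh$-submodule $\tau\subset N$, the induced module $\CC[Y]\otimes\tau$ embeds in $M$. Thus $I$ is of type (b).

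Suppose now that $\fh=\fl$. Then $N$ is a submodule, so $\fp M=0$ by primeness and $N=M$. Since $\fa$ does not act by scalars and $M$ has linear growth, $A$ is the coordinate ring of an irreducible curve $C$. By Lemma \ref{lem:growth} we have $M\subset M_K\cong K^m$. An element $Y\in\fl$ acts on $K^m$ as $\partial_Y+B(Y)$, where $\partial_Y$ is a vector field on $C$ and $B(Y)$ is a matrix over $K$.

If $\fa$ is not central, then $\partial_{Y_0}\neq0$ for some $Y_0$. Choose a smooth point of $C$ at which $\partial_{Y_0}$ does not vanish, and at which the matrices $B(Y)$ and a finite set of generators of $M$ are regular. Let $\cO$ be its local ring, so that $M\subset\cO^m$. The elements $Y$ for which $\partial_Y$ vanishes at the point form a subalgebra $\fh'$ of codimension one, which acts on the fibre $\CC^m$. Evaluation at the point gives an $\fl$-map
\[
\cO^m\to\Hom_{U(\fh')}(U(\fl),\CC^m).
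\]
It is injective, because $Y_0$ lowers a positive order of vanishing by exactly one. Coinduction is exact, so a composition series of $\CC^m$ gives a product of ideals of type (b) contained in $I$. As $I$ is prime, it contains one of them.

If $\fa$ is central, then $\fl$ acts $K$-linearly. Let $\mathfrak r$ be the radical of $\fl$. The ideal $[\fl,\mathfrak r]$ annihilates every composition factor of the finite dimensional $K\otimes\fl$-module $M_K$ \cite[Ch.\ I, \S5.3]{Bou}. So a power of the ideal that it generates lies in $I$, and $[\fl,\mathfrak r]=0$ by primeness and faithfulness. Thus $\fl=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ central and $\mathfrak s$ semisimple. Finite dimensional $K\otimes\mathfrak s$-modules are defined over $\CC$, so $M$ is a sum of finite dimensional $\mathfrak s$-modules. Choose an irreducible $\mathfrak s$-module $\tau$ that occurs in $M$, and an associated prime $\mathfrak q$ of the $S(\mathfrak z)$-module $\Hom_{\mathfrak s}(\tau,M)$. Then $\tau\otimes S(\mathfrak z)/\mathfrak q$ embeds in $M$. By linear growth $\mathfrak q$ defines a curve, and $I$ is of type (a).

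\smallskip
{\em Case 2: every abelian ideal acts by scalars.}
Then every abelian ideal is central and has dimension at most one. Let $\fn$ be the largest nilpotent ideal. If its lower central series had three or more non-zero terms, the last but one of them would be an abelian ideal that is not central. So there are two possibilities. Either $\fn$ is central, and then $\fl$ is reductive, or $\fn$ is a Heisenberg algebra whose centre acts by non-zero scalars.

In the Heisenberg case put $\fm=\fn$. The image $R$ of $U(\fm)$ in $\End M$ is a Weyl algebra $A_l$. Every non-zero finitely generated $A_l$-module has growth of degree at least $l$ (Bernstein's inequality, \cite[Ch.\ 8]{KL}), so $l=1$. The algebra $A_1$ has no non-zero finite dimensional modules.

In the reductive case $\dim M=\infty$ implies that some simple ideal $\fm$ does not act locally finitely. Then $M$ has no non-zero finite dimensional $\fm$-submodule. Indeed, such a submodule would generate an $\fl$-submodule annihilated by an ideal of finite codimension in $U(\fm)$, and by primeness this ideal would annihilate $M$. Applying Lemma \ref{lem:infinity} to a cyclic $\fm$-submodule, and then Lie's theorem, we get $\fm\cong\fsl_2(\CC)$. By Lemma \ref{lem:growth} and primeness, $\Omega$ acts on $M$ as a scalar $c$. Again let $R$ be the image of $U(\fm)$.

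In both cases every non-zero finitely generated $R$-submodule $N\subset M$ satisfies $1\le e(N)\le e(M)$. Choose $N$ with the least $e(N)$. Its non-zero submodules have finite codimension. These codimensions are bounded, because $N$ is finitely generated and the finite dimensional $R$-modules are multiples of at most one irreducible module. Hence $N$ has a simple submodule $S$. Since $S$ has countable dimension, $\End_RS=\CC$. Put $T=\Hom_R(S,M)$. The map $S\otimes T\to M$ is injective, so $1\le\dim T\le e(M)$.

In the reductive case write $\fl=\fm\oplus\fl'$ and choose an irreducible $\fl'$-submodule $\tau\subset T$. Then $I=\Ann(S\otimes\tau)$. The ideal of $U(\fm)$ generated by $\Omega-c$ is the annihilator of a Verma module $V$ \cite[8.4.3]{Dix}, and it annihilates $S$. Hence $I\supset\Ann(V\otimes\tau)$, which is of type (b).

In the Heisenberg case identify $\fn$ with the span of $1,x,\partial$ in $A_1$. Each $Y\in\fl$ induces a derivation of $\fn$ that kills the centre. Such a derivation is the commutator with an element $\theta(Y)\in A_1$ of degree at most two, which is unique up to a scalar. We choose $\theta$ linear. The operators $Y^\circ=Y-\theta(Y)$ commute with $R$, so they act on $T$. Let $\tau$ be a minimal non-zero subspace of $T$ invariant under them, and fix the scalars so that every $Y^\circ$ has trace zero on $\tau$. Then
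\[
[\theta(Y),\theta(Z)]-\theta([Y,Z])=[Y,Z]^\circ-[Y^\circ,Z^\circ].
\]
The left hand side is a scalar and the right hand side has trace zero on $\tau$, so both vanish. Thus $\theta$ is a homomorphism that is the identity on $\fn$, and $\tau$ is an irreducible $\fl$-module. The simple algebra $A_1$ acts faithfully on both $S$ and $\CC[x]$. Therefore $I=\Ann(S\otimes\tau)=\Ann(\CC[x]\otimes\tau)$ is of type (c).
\end{proof}

\begin{thm}\label{thm:CH}
In the setting of Theorem \ref{thm:structure} there are elementary ideals $I_1,\ldots,I_q$ of $U$, at most $r$ of which have infinite codimension, such that
\[
\rho(I_1\cdots I_q)\,\cH_1^\infty=0.
\]
\end{thm}
\begin{proof}
Let $J$ be the annihilator of the discriminant module $M$. Then $\Phi\rho(u)=0$ for $u\in J^\top$. Two-sided ideals of $U$ are stable under $\Ad\fG$, so for such $u$ we have $\Phi\pi(g)\rho(u)=\Phi\rho(\Ad(g)u)\pi(g)=0$. That is,
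\begin{equation}\label{eq:kills}
\rho(J^\top)\cH_1^\infty\subset\cD .
\end{equation}
A non-zero submodule whose annihilator is maximal is prime. Since $U$ is Noetherian, it follows that $M$ has a finite filtration with prime quotients. At most $e(M)\le r$ of these quotients are infinite dimensional. By Proposition \ref{prop:prime}, $J$ contains a product of elementary ideals, at most $r$ of which have infinite codimension. The same is then true of $J^\top$. Finally, $\cD$ is annihilated by a product of elementary ideals of finite codimension.
\end{proof}

\begin{rem}
Type (a) is the classical discriminant curve, twisted by a finite dimensional representation. In types (b) and (c) a single infinite dimensional irreducible representation may replace a whole curve of characters. For small algebras the theorem can be vacuous. For instance, the zero ideal is of type (b) for the $ax+b$ algebra, and there the information is carried by Corollary \ref{cor:model}.
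\end{rem}

\subsection{Commuting Operators}

We now specialize to bounded commuting operators. We use Naimark's theorem \cite{Nai}: commuting unitary operators in a Pontryagin space with $\kappa$ negative squares have a common invariant non-positive subspace of dimension $\kappa$.

\begin{cor}\label{cor:commuting}
Let $A_1,\ldots,A_d$ be commuting bounded operators such that the imaginary part of every real linear combination of them has rank at most $r$. Then there are common invariant subspaces $\cD'\subset\cH'$, with $\cD'$ finite dimensional and $\cH'$ closed of finite codimension, such that the tuple induced on $\cH'/\cD'$ is similar to a direct sum $B\oplus C$. Here $B$ is a commuting selfadjoint tuple, and $C$ is annihilated by a polynomial ideal whose zero set in $\CC^d$ is empty or an algebraic curve of degree at most $r$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:structure} to $\pi(t)=\exp(i\sum t_jA_j)$ and consider \eqref{eq:sum}. Let $\Lambda$ be the subspace of the first summand given by Naimark's theorem. Its orthogonal companion $\Lambda^{[\perp]}$ is invariant, non-negative and of finite codimension. The quotient $\Lambda^{[\perp]}/(\Lambda\cap\Lambda^{[\perp]})$ is a Hilbert space, with an equivalent norm, on which $\pi$ is unitary. This gives $B$.

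Let $C$ be the tuple induced on $\cH_1/\cD$. By \eqref{eq:kills} it is annihilated by $J^\top$. The module $M$ has linear growth and no non-zero finite dimensional submodule. So the zero set of $J$ is empty or a curve, and its degree is at most $e(M)\le r$.
\end{proof}

The example in the Introduction shows that the summand $B$ cannot be omitted, and that it cannot be split off without a similarity.

\section{Examples: Groups Acting on the Line}\label{sec:examples}

\subsection{Integrable Kernels}

All our examples are obtained by changing the inner product in a unitary representation.

\begin{lem}\label{lem:examples}
Let $\pi$ be a unitary representation with no non-zero finite dimensional subrepresentation. Let $K$ be a bounded selfadjoint operator such that each commutator $[K,\rho(Y)]$, as a form on $\cH^\infty$, has finite rank. Assume that no finite rank perturbation of $K$ commutes with $\pi$. Give $\cH$ the inner product $\langle(I+\varepsilon K)v,w\rangle$, where $0<\varepsilon<\|K\|^{-1}$. Then $\pi$ has finite non-Hermitian rank and is not almost unitary.
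\end{lem}
\begin{proof}
The new real parts are the forms $\varepsilon\langle[K,\rho(Y)]v,w\rangle$. The only closed invariant subspace of finite codimension is $\cH$. If the form $\langle(I+\varepsilon K+F)v,w\rangle$ is invariant, then $\varepsilon K+F$ commutes with $\pi$, so $F$ has infinite rank.
\end{proof}

\begin{ex}\label{ex:ax+b}
Let the $ax+b$ group act on $L^2(\RR)$ by $(\pi(a,b)f)(x)=\sqrt a\,e^{ibx}f(ax)$. The generators are $\rho(X_1)=x\partial+\frac12$ and $\rho(X_2)=ix$. Let $K$ be the integral operator with the weighted Carleman kernel
\[
K(x,y)=\frac{e^{-|x|-|y|}}{|x|+|y|}\quad\text{if }xy<0,\qquad K(x,y)=0\quad\text{otherwise}.
\]
It is bounded by Hilbert's inequality. Put $\phi(x)=e^{-x}1_{x>0}$ and $\psi(x)=e^{x}1_{x<0}$. The operator $\pi(a,b)K\pi(a,b)^{-1}$ has kernel $ae^{ib(x-y)}K(ax,ay)$. Differentiating, we find that $[K,\rho(X_1)]$ and $[K,\rho(X_2)]$ have the kernels
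\[
\phi(x)\psi(y)+\psi(x)\phi(y),\qquad -i\bigl(\phi(x)\psi(y)-\psi(x)\phi(y)\bigr).
\]
An operator that commutes with all $\pi(1,b)$ is a multiplication operator. On the other hand, the block of $K$ from $L^2(-\infty,0)$ to $L^2(0,\infty)$ has infinite rank, since Cauchy determinants do not vanish. So Lemma \ref{lem:examples} applies both to $\pi$ and to its restriction to the subgroup $\{(1,b)\}\cong\RR$.

In the new inner product, \eqref{eq:coll} holds on smooth vectors with the bounded map $\Phi v=(\int v\phi,\int v\psi)\in\CC^2$ and with
\[
\sigma(X_1)=\varepsilon\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma(X_2)=\varepsilon\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
If $\Phi\pi(1,b)v=0$ for all $b$, then $v=0$ by uniqueness of the Fourier transform. Thus $\rho(X_2)$ is completely non-skewselfadjoint and $\sigma(X_2)$ is invertible, yet the state space is infinite dimensional. Boundedness of the generators is therefore essential in the last theorem of \cite{SV}.
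\end{ex}

\begin{ex}
Let $\pi$ be the Schr\"odinger representation of the three-dimensional Heisenberg group on $L^2(\RR)$. Let $\phi$ be a real Schwartz eigenfunction of the quartic oscillator, $\phi''=(x^4-\lambda)\phi$. Consider the Schwartz kernel
\[
K(x,y)=\frac{\phi(x)\phi'(y)-\phi'(x)\phi(y)}{x-y}.
\]
Its commutator with $x$ has rank two. As in the work of Tracy and Widom \cite{TW}, the differential equation gives
\[
(\partial_x+\partial_y)K(x,y)=-(x^3+x^2y+xy^2+y^3)\phi(x)\phi(y),
\]
so its commutator with $\partial$ has finite rank too.

Suppose that $K$ has finite rank. A linear relation among functions $K(\cdot,y_j)$, with distinct $y_j$ and $\phi(y_j)\neq0$, shows that $q=\phi'/\phi$ is rational. From $q'+q^2=x^4-\lambda$ we get $q=\pm x^2+O(|x|)$, with the same sign at both ends of the line. Then $\phi$ is unbounded, a contradiction. Since $K$ is compact and $\pi$ is irreducible, Lemma \ref{lem:examples} applies.

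By the Leibniz rule, the commutators of $K$ with $x^2$, $x\partial$ and $\partial^2$ also have finite rank. So the same $K$ gives an example for the oscillator representation of the semidirect product of the metaplectic and Heisenberg groups. Its annihilator is of type (c).
\end{ex}

\begin{ex}\label{ex:sl2}
Let $\pi$ be an irreducible unitary principal series representation of $PSL_2(\RR)$. It has an orthonormal basis $(e_n)_{n\in\mathbb Z}$ of eigenvectors of the rotations, in which every $\rho(Y)$ is tridiagonal. Let $K$ be the Hardy projection onto the closed span of the $e_n$ with $n\ge0$. The commutators $[K,\rho(Y)]$ are bounded and have rank at most two, and $K$ is not a finite rank perturbation of a scalar. So Lemma \ref{lem:examples} applies.
\end{ex}

\subsection{Existence Criterion}

Each group in these examples acts on the line or on the circle. Our last theorem shows that this is forced.

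\begin{thm}\label{thm:line}
For a simply connected Lie group $\fG$ the following are equivalent.
\begin{enumerate}
\item $\fG$ has a representation of finite non-Hermitian rank that is not almost unitary.
\item $\fG$ has such a representation for which all the forms $\beta_X$ are bounded.
\item $\fg$ has a subalgebra of codimension one.
\item $\fG$ acts transitively on the real line.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (3). By Lie's theorem $\fg$ maps onto $\RR$ or onto $\fsl_2(\RR)$. So $\fG$ maps onto $\RR$ or onto the universal cover of $PSL_2(\RR)$, and (4) holds. Pulling back Example \ref{ex:ax+b} (restricted to $\RR$) or Example \ref{ex:sl2}, we get (2). Clearly (2) implies (1), and (4) implies (3) by taking a stabilizer.

It remains to show that (1) implies (3). Suppose that $\pi$ is as in (1) and that (3) fails. By Theorem \ref{thm:structure} the discriminant module $M$ is non-zero, and hence infinite dimensional. Let $\CC\xi$ be a line in the support of $\gr M$. By Lemma \ref{lem:infinity}, $\ker\xi$ is a subalgebra of $\cfg$. Let $\mathfrak i$ be the largest ideal that it contains.

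Since (3) fails, $\fg=[\fg,\fg]$, and so $\cfg/\mathfrak i\cong\fsl_2(\CC)$ by Lie's theorem. The image of $\fg$ in this quotient spans it over $\CC$. It is therefore a real form or the whole of $\fsl_2(\CC)$, and it is not $\fsl_2(\RR)$ because (3) fails. In the remaining cases it contains a compact real form. By Levi's theorem this form lifts to a subalgebra $\fk\cong\mathfrak{su}(2)$ of $\fg$. Then $\fk_\CC+\mathfrak i=\cfg$, so $\xi|_\fk\ne0$.

Recall that the elements of $M$ are continuous functionals on $\cV^\infty$. Let $\phi\in M$. By Lemma \ref{lem:growth}, applied to $U(\fk_\CC)\phi$, a non-zero polynomial in the Casimir element of $\fk$ annihilates $\phi$. Hence $\phi$ vanishes on all but finitely many of the $SU(2)$-isotypic components of $\cV^\infty$. The sum of all the components is dense in $\cV^\infty$. It follows that an ideal of finite codimension in $U(\fk_\CC)$ annihilates $\phi$.

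Thus $M$ is generated by a finite dimensional $\fk$-stable subspace $M_0$. The spaces $U_kM_0$ are $\fk$-stable as well, so $\fk$ annihilates the associated graded module. Therefore $\xi|_\fk=0$, a contradiction.
\end{proof}

In particular, suppose that $\fg=[\fg,\fg]$ and that $\fg$ has no quotient isomorphic to $\fsl_2(\RR)$. Then the representations of finite non-Hermitian rank are exactly the almost unitary ones. This applies to $SL_n(\RR)$ for $n\ge3$, to $SL_2(\CC)$, and to the Poincar\'e group.

\end{document}
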